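# Bisimilarity of Normed Context-free Processes via Stable Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that decides bisimilarity of normed context-free processes (normed BPA) with $\tilde O(N\log v)$ operations, where $N$ is the size of the system and $v$ is the largest norm of a variable. The bound is quasilinear for polynomially bounded norms and is $\tilde O(N^2)$ in all cases. To our knowledge, the best previous bounds were $\tilde O(N^4)$ for this problem and $\tilde O(N^3)$ for its deterministic case, the equivalence problem for simple grammars. We count an addition or comparison of norms as one operation; the bit complexity is $\tilde O(N\log^2 v)$. The algorithm refines a partition of the variables and describes each process by an exponentially long word over the current classes. Every word carries a certificate, stored in a shared dag, that identifies it exactly and changes only $O(\log^2 N)$ times during the whole refinement.

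## 1 Introduction

On a finite transition system with $n$ states and $m$ transitions, bisimilarity can be computed in time $O((m+n)\log n)$ [PT87]. The bound rests on a rule due to Hopcroft [Hop71]: when a class is split, work is spent only on parts of at most half its size. Bisimilarity is also decidable for some infinite systems, among them *normed context-free processes* [BBK93]. Here a state is a string of variables, and a transition rewrites the leftmost one. For instance, under the rules

$$P\xrightarrow{a}\varepsilon,\quad P\xrightarrow{b}P,\quad Q\xrightarrow{d}\varepsilon,\quad X\xrightarrow{a}Q,\quad X\xrightarrow{b}X,\quad Y\xrightarrow{a}Q,\quad Y\xrightarrow{b}PP, \tag{1}$$

the process $X$ is bisimilar to $PQ$, while $Y$ is not. Hirshfeld, Jerrum and Moller [HJM96] decide the problem in polynomial time. Later work reduced the bound to $\tilde O(N^4)$ for systems of size $N$ [LR06, CL10, Cze12].

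It has remained open whether Hopcroft's rule can be made to work in this setting. The obstacle is that a process is described by a word of exponential length, and one variable may occur in the words of all others. When that variable changes its class, all words change, and so do their usual fingerprints. The known refinement algorithms therefore revisit the whole system in each of up to linearly many rounds.

We remove this obstacle and obtain an algorithm that takes $\tilde O(N\log v)$ operations, where $v\le 2^N$ is the largest norm (Theorem 5.1). Up to polylogarithmic factors, this extends the bounds of Hopcroft and of Paige and Tarjan, since finite systems are the case where all norms equal one.

Our starting point is an idea that Wißmann, Milius and Schröder [WMS22] use to compute distinguishing formulae in finite systems. They attach a *certificate* to every class of a partition refinement and keep all certificates in one dag. A certificate is touched only when its class splits, so Hopcroft's rule bounds the total work. In their algorithm the certificates are the output. We use certificates to run the refinement itself, and we attach them to classes of *factors of words*, at every scale of length. If all members of such a class change in the same way, the class keeps its number, and the change goes no further.

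Section 3 turns bisimilarity into a refinement problem on words. Section 4 constructs the certificates, and Section 5 combines the two.

### Related Work

Equivalence of simple grammars was shown decidable by Korenjak and Hopcroft [KH66], and bisimilarity of normed BPA by Baeten, Bergstra and Klop [BBK93]. After the first polynomial algorithm [HJM96], Bastien et al. [BCFR06] obtained $O(N^7\log^2N)$ for simple grammars, and Lasota and Rytter [LR06] obtained $\tilde O(N^8)$ for normed BPA. The closest earlier work is by Czerwiński and Lasota [CL10], who refine a congruence at most $n$ times and reach $O(N^5)$. Czerwiński's thesis [Cze12] improves this to $\tilde O(N^4)$, and to $\tilde O(N^3)$ for simple grammars. Iterated refinement and the comparison of compressed words come from this line of work. Our bound for normed BPA is smaller even when counted in bit operations. Without normedness, the problem is EXPTIME-hard [Kie13].

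Our hierarchy of marks is a form of locally consistent parsing [MSU97, ABR00, Jeż15], closest in spirit to synchronizing sets [KK19]. Those constructions do not address the recolouring of a letter in all its occurrences. We select marks by the ruling set procedure of Awerbuch, Goldberg, Luby and Plotkin [AGLP89]. The dyadic blocks of Section 4.3 follow Bentley and Saxe [BS80], and our monitors resemble kinetic data structures [BGH99]. All properties we need of these techniques are proved below.

## 2 Preliminaries

### 2.1 Context-free Processes

A *system* consists of $n$ variables and $m$ rules $X\xrightarrow{a}\alpha$, where $a$ is an action and $\alpha$ is a string of variables. Its *size* $N$ is $m$ plus the total length of the right-hand sides. A *process* is a string of variables, and each rule induces the transitions $X\gamma\xrightarrow{a}\alpha\gamma$. We write $\sim$ for strong bisimilarity.

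The *norm* $\|\alpha\|$ is the length of a shortest path from $\alpha$ to the empty process $\varepsilon$. We assume throughout that the system is *normed*, that is, all norms are finite. The norm is additive, and a transition lowers it by at most one. Rules and transitions that lower it are called *reducing*. Bisimilar processes have equal norms, and $\sim$ is a congruence for concatenation. Let $v$ be the maximum of $2$ and the norms of the variables. Then $v\le 2^N$.

The following facts are standard [Cau90, HJM96].

**Lemma 2.1.**
1. If $\alpha\gamma\sim\beta\gamma$, then $\alpha\sim\beta$.
2. If $X\gamma\sim Y\delta$ and $\|Y\|\le\|X\|$, then $X\sim Y\eta$ for some process $\eta$.

*Proof.* (1) The pairs $(\alpha,\beta)$ with $\alpha\gamma\sim\beta\gamma$ form a bisimulation, because $\alpha$ and $\beta$ have equal norms and so are both empty or both nonempty.

(2) The process $Y\delta$ reaches $\delta$ in $\|Y\|$ steps. The matching steps of $X\gamma$ cannot touch $\gamma$, so they lead to some $\eta\gamma\sim\delta$. Thus $X\gamma\sim Y\eta\gamma$, and (1) applies. ∎

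### 2.2 Model of Computation

An *operation* is a step of a RAM with words of $O(\log N)$ bits, or an addition, subtraction or comparison of integers of $O(\log(Nv))$ bits. The notation $\tilde O$ hides factors polynomial in $\log N$. Dictionaries, priority queues and sequences are implemented by balanced trees. All norms can be computed with $\tilde O(N)$ operations by Knuth's generalization of Dijkstra's algorithm [Knu77].

We maintain several partitions whose classes carry numbers. They all obey the *halving rule*: when a class splits, one largest part keeps the number, and the other parts get unused numbers. An element is thus renumbered only when its class shrinks to at most half its size.

If a split is caused by changes to some members of a class, it suffices to sort these members. The unchanged members form one part, which is renumbered only if some changed part is at least as large.

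## 3 Bisimilarity as Partition Refinement

### 3.1 Words and Keys

The refinement proceeds in rounds $t=0,1,\dots$. In round $t$, each variable $X$ has a *colour* $f_t(X)\in\mathbb N$, and the partition induced by $f_t$ refines that of $f_{t-1}$.

**Definition 3.1.** The *word* $W_t(\alpha)$ is a string of $\|\alpha\|$ colours, defined by induction on $t$ and on the norm. We put $W_t(\varepsilon)=\varepsilon$ and $W_t(\alpha\beta)=W_t(\alpha)W_t(\beta)$. Before round $0$, all reducing rules are *live*. In round $t$, a live rule $X\xrightarrow{a}\alpha$ stays live if $W_t(\alpha)$ is lexicographically least among the live rules of $X$. For any such rule,
$$W_t(X)=f_t(X)\,W_t(\alpha).$$

Expanding variables by rules that are live in round $t$ turns $\alpha$ into a string of $\|\alpha\|$ variables. For every $s\le t$, the word $W_s(\alpha)$ is the image of this string under $f_s$. Hence:

> Factors at given positions that are equal in round $t$ were equal in all earlier rounds. (2)

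**Definition 3.2.** A *cut* is a number that is the norm of some variable. A cut $c$ is *admissible* for the rule $X\xrightarrow{a}\alpha$ in round $t$ if we can write
$$W_t(X)=pz,\qquad W_t(\alpha)=qz,\qquad |p|=c.$$
The triple $(a,p,q)$ is then a *profile* of the rule. The cut $\|X\|$ is always admissible. The *key* of the rule is its profile for the least admissible cut.

**Lemma 3.3.** Two rules have the same key if and only if they have a common profile. In that case they had the same key in all earlier rounds.

*Proof.* Let $(a,p,q)$ be a profile for the cut $c$. A cut $c'<c$ is admissible exactly if $p$ and $q$ have a common suffix of length $c-c'$, and its profile is obtained by deleting that suffix. So every profile determines the key. Having a common profile for $c$ amounts to equalities between factors at given positions, so the last claim follows from (2). ∎

### 3.2 The Refinement Algorithm

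**Algorithm 3.4.** Let $f_0$ be constant. For $t=0,1,\dots$, do the following.

- **(A1)** Partition the rules by their keys in round $t$.
- **(A2)** Split the colour classes so that $f_{t+1}(X)=f_{t+1}(Y)$ if and only if the rules of $X$ and of $Y$ have the same set of keys. Assign colours by the halving rule.
- **(A3)** If no colour class was split, stop.

Every key of a rule of $X$ contains $f_t(X)$ as the first letter of $p$. So (A2) is indeed a refinement, and there are at most $n$ rounds.

**Example 3.5.** In the system (1), round $0$ separates $Q$, which gets colour $1$. In round $1$ we have $W_1(P)=0$ and $W_1(X)=W_1(Y)=01$. The $b$-rules of $P$ and $X$ have the key $(b,0,0)$, whereas that of $Y$ has the key $(b,01,00)$. So $Y$ gets colour $2$. Nothing splits in round $2$, and $W_2(X)=01=W_2(PQ)$.

**Theorem 3.6.** If Algorithm 3.4 stops in round $T$, then for all processes,
$$\alpha\sim\beta\iff W_T(\alpha)=W_T(\beta).$$

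*Proof.* For "$\Rightarrow$", we prove the following by induction on $t$.

- $(a_t)$ If $X\sim Y\eta$, then $f_t(X)=f_t(Y)$.
- $(b_t)$ If $\alpha\sim\beta$, then $W_t(\alpha)=W_t(\beta)$.

The claim $(a_0)$ is trivial. Assume $(a_t)$, and put $H(\alpha)=(W_0(\alpha),\dots,W_t(\alpha))$. Order these tuples lexicographically. The rules of $X$ that are live in round $t$ are the reducing rules whose right-hand sides minimize $H$. Appending the same process to two processes of equal norm does not affect their comparison. So $H(X\gamma)$ is obtained by taking the least $H(\alpha')$ over all reducing transitions $X\gamma\to\alpha'$ and prefixing $f_s(X)$ to its component $s$, for each $s\le t$.

Now let $X\gamma\sim Y\delta$. By Lemma 2.1(2) and $(a_t)$, we have $f_s(X)=f_s(Y)$ for all $s\le t$. Moreover, the reducing successors of the two processes agree up to bisimilarity. Induction on the norm gives $H(X\gamma)=H(Y\delta)$, which proves $(b_t)$.

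Next, assume $(b_t)$ and let $X\sim Y\eta$. Every rule $X\xrightarrow{a}\alpha$ has a partner $Y\xrightarrow{a}\beta$ with $\alpha\sim\beta\eta$, and vice versa. Then
$$W_t(X)=W_t(Y)W_t(\eta),\qquad W_t(\alpha)=W_t(\beta)W_t(\eta).$$
So both rules have the profile $(a,W_t(Y),W_t(\beta))$. Lemma 3.3 yields $(a_{t+1})$.

For "$\Leftarrow$", write $W=W_T$. We show that equality of words is a bisimulation. Only $\varepsilon$ has the empty word, so suppose that $W(X\gamma)=W(Y\delta)$. The first letters show that $f_T(X)=f_T(Y)$. Since no class splits, every rule $X\xrightarrow{a}\alpha$ has the same key $(a,p,q)$ as some rule $Y\xrightarrow{a}\beta$. Write
$$W(X)=pz,\quad W(\alpha)=qz,\quad W(Y)=pz',\quad W(\beta)=qz'.$$
Cancelling $p$ gives $zW(\gamma)=z'W(\delta)$, and hence $W(\alpha\gamma)=W(\beta\delta)$. The other direction is symmetric. ∎

## 4 Constructing Stable Certificates

### 4.1 Word Programs

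We isolate the problem of comparing the words while the colours are being refined.

**Definition 4.1.** A *word program* has nodes $1,\dots,M$. Each node is one of the following:

- a *letter*, which has length one;
- a *concatenation* of two earlier nodes;
- a *choice* among earlier nodes of a common length.

The size of the program is the number of nodes plus the number of arguments.

The program is run in rounds. In each round the letters have colours, whose partition refines that of the previous round. Each letter changes its colour $O(\log N)$ times, and the changes are supplied at the start of each round.

The *word* of a letter is its colour, and concatenations have the obvious meaning. The word of a choice is the lexicographically least word of a live argument. Initially all arguments are live, and an argument dies when its word is not least.

As before, we may follow arguments that are live in the last round. For the analysis, every position of every node therefore shows the colour of one fixed letter throughout the run.

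**Theorem 4.2.** Let a word program of size $O(N)$ be run for at most $N$ rounds, and let its words have length at most $2^K$, where $1\le K=O(N)$. There is a deterministic data structure that processes all rounds with $\tilde O(NK)$ operations, on integers of $O(K+\log N)$ bits, and provides the following.

1. *Certificates.* Every node has a certificate, consisting of three integers. In each round, two nodes have equal certificates if and only if they have equal words. A certificate changes $O(\log^2N)$ times.
2. *Queries.* The longest common prefix or suffix of two nodes, given by its length and the colours at the first mismatch, is found with $\tilde O(K)$ operations.
3. *Monitors.* Given two nodes and a length $c$, a monitor reports the first round, from the current one on, in which their prefixes (or suffixes) of length $c$ differ. It costs $\tilde O(K)$ operations over its whole lifetime.

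The proof occupies the rest of this section.

### 4.2 Marks

We write a word of length $\ell$ on the positions $1,\dots,\ell$ of $\mathbb Z$. In each round we define labellings $A_0,\dots,A_K$ of $\mathbb Z$. A position $x$ with $A_k(x)\ne\bot$ is a *$k$-mark*. Labellings are stored as lists of marks.

The construction depends on a choice of *names*, which we make in Section 4.3. We fix an integer $h=\Theta(\log N)$ with $h\ge2$ such that a round number followed by a name fits into $h$ bits. When passing from level $k$ to level $k+1$, we use
$$L=2^{k+1},\qquad \rho_k=(h+2)L,\qquad r_k=(2h+3)L.$$
Note that $r_{k+1}=2r_k$ and $\rho_k+2L\le r_k$.

**Definition 4.3.** The labelling $A_0$ shows the colours of the word and is $\bot$ outside it. We obtain $A_{k+1}$ from $A_k$ as follows.

- **(M1)** The *context* of a $k$-mark $x$ is the map $d\mapsto A_k(x+d)$ for $|d|\le\rho_k$. In each round and at each level, every context has a name, and distinct contexts have distinct names. The name of $x$ is that of its context.
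- **(M2)** A $k$-mark $x$ is a *defect* if no $k$-mark $y$ with $x<y\le x+L$ has the same name. Its *stamp* is the $h$-bit number formed by the first round $\tau$ in which it was a defect, followed by its name in round $\tau$.
- **(M3)** For $j=0,\dots,h-1$, starting from the least significant bit, remove simultaneously all remaining defects $x$ with the following property. The stamp of $x$ has a $1$ in bit $j$, and some remaining defect within distance $L$ has a $0$ in bit $j$ and the same higher bits.
- **(M4)** The surviving defects are the $(k+1)$-marks. The label of such a mark is the pair of its current name and $\tau$.

**Lemma 4.4 (Spacing).** Distinct $k$-marks are at least $2^k$ apart. Every defect of level $k$ lies within distance $hL$ of a $(k+1)$-mark.

*Proof.* The first claim is clear for $k=0$. Two defects within distance $L$ have different stamps, since otherwise the left one would not have been a defect in round $\tau$. Let $j$ be the highest bit in which they differ. If both remain until stage $j$, one of them is removed there. So survivors are more than $L$ apart.

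A defect removed at stage $j$ lies within distance $L$ of one that survives stage $j$. Following these steps at most $h$ times leads to a survivor. ∎

**Lemma 4.5 (History).** A $k$-mark remains a $k$-mark. Two positions, possibly in different words, that have the same value of $A_k$ in round $t\ge1$ had the same value in round $t-1$.

*Proof.* We use induction on $k$. The case $k=0$ holds because the colours are refined. Assume the claims for $k$. Then two $k$-marks with equal contexts in round $t$ either were both not yet marks in round $t-1$, or were both marks with equal contexts. It follows that a defect remains a defect.

In (M3), a defect can be removed only by one with a smaller stamp. So the fate of $x$ depends only on defects with smaller stamps, and all of these are present from the round $\tau$ in which $x$ is stamped. Thus $x$ is a $(k+1)$-mark either from round $\tau$ on or never.

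Now let two positions have the same value of $A_{k+1}$ in round $t$. If this value is $\bot$, or a label with $\tau=t$, both had the value $\bot$ in round $t-1$. Otherwise both were $(k+1)$-marks in round $t-1$, with equal contexts and the same $\tau$. ∎

**Lemma 4.6 (Locality).** In each round, $A_{k+1}(x)$ is determined by $A_k$ on $[x-r_k,x+r_k]$. Hence $A_k(x)$ is determined by the colours within distance $r_k$ of $x$.

*Proof.* By Lemma 4.5, the values of $A_k$ on an interval determine its earlier values there. The survival of $x$ depends on the stamps within distance $hL$. These depend on the past and present names within a further distance $L$, and names depend on $A_k$ within a further distance $\rho_k$. The sum of these distances is $r_k$. The second claim follows from $r_0+\dots+r_{k-1}<r_k$. ∎

Conversely, each level can be recovered from the next one.

**Lemma 4.7 (Decoding).** Let $z$ be a position.

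1. If a $(k+1)$-mark lies within distance $\rho_k$ of $z$, then $A_k(z)$ is recorded in the context named by its label.
2. Otherwise $A_k$ has a period at most $L$ on $[z-2L,z-1]$, and $A_k(z)=A_k(z-p)$ for every such period $p$. The mirror-image statement holds on $[z+1,z+2L]$.

*Proof.* Part (1) is immediate. In case (2), Lemma 4.4 shows that $I=[z-2L,z+2L]$ contains no defect. If $I$ contains no $k$-mark, then $A_k$ has period $q=1$ on $I$. If it contains a $k$-mark $x$, then $x$ has the same context as $x+q$ for some $0<q\le L$. Since $\rho_k\ge4L$, this $q$ is a period on $I$. For any period $p\le L$ on $[z-2L,z-1]$, we obtain
$$A_k(z)=A_k(z-q)=A_k(z-q-p)=A_k(z-p).$$
The mirror image is proved in the same way. ∎

For two words, let $e_k$ be the first position at which their labellings of level $k$ differ, or $\infty$ if there is none.

**Corollary 4.8.** We have $e_k-r_k\le e_{k+1}\le e_k+\rho_k$. In particular, either all $e_k$ are infinite, or $|e_k-e_0|<r_k$ for all $k$.

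*Proof.* The first inequality is Lemma 4.6. For the second, note that both labellings of level $k$ are $\bot$ far to the left. By induction on $z$, Lemma 4.7 shows that they agree at every $z<e_{k+1}-\rho_k$. ∎

The rightmost $k$-mark of a word is always a defect. So by Lemma 4.4, every word has exactly one $K$-mark, and by Lemma 4.5 its position never changes. We define the *certificate* of the word to be this position together with its label. By Corollary 4.8, equal certificates characterize equal words. The names form a dag, in which each name refers to the $O(h)$ labels in its context.

### 4.3 Names

We choose the names by the halving rule, applied to a small set of representative marks.

The *joints* of a node are its first and last positions and, for a concatenation, the first and last positions of both arguments. Its *$k$-zone* consists of the positions within distance $3r_k$ of a joint. A *$k$-item* is a $k$-mark of a letter or concatenation node within distance $3r_k-\rho_k$ of a joint. Thus a node has $O(h)$ items at each level, and their contexts lie in its zone.

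Without choices, one table of items per level would suffice. However, the halving rule can be applied only once all contexts in a table are known, whereas a choice must be settled before any later node is updated. We therefore use several tables.

For $1\le i\le M$, let $i^-$ be obtained from $i$ by clearing its lowest nonzero bit, and define the *block* $B_i=\{i^-+1,\dots,i\}$. The *chain* of $i$ consists of the blocks $B_i,B_{i^-},B_{i^{--}},\dots$, which partition $\{1,\dots,i\}$. A chain has $O(\log N)$ blocks, and each node lies in $O(\log N)$ blocks.

**Definition 4.9.** *Scope $i$* is a choice of names for the words of the nodes $1,\dots,i$, defined by induction on $i$ and $k$.

Given the labellings of level $k$ in scope $i$, the *table* $T_{i,k}$ groups the $k$-items of the nodes in $B_i$ by their contexts. By Lemma 4.5, groups only split from one round to the next, and new items form new groups. Groups are numbered by the halving rule, and no number is used in two tables. An *entry* is a number together with the current context of its group.

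The name of a context in scope $i$ is the number of its entry in the earliest block of the chain of $i$ that has such an entry. Here "earliest" refers to the order of the nodes.

Each block has at most one group per item, and groups never vanish. So $O(NKh\log N)$ numbers are used in total, and a suitable $h=\Theta(\log N)$ exists.

**Lemma 4.10.** In scope $i$, every context has a name, and distinct contexts have distinct names. The nodes $j\le i^-$ have the same labellings in scope $i$ as in scope $i^-$.

*Proof.* We argue by induction on $i$ and $k$. Level $0$ does not depend on the scope.

We first show that every context of level $k$ in the word of a node $j$ is the context of an item of some node $j'\le j$. For a letter, the only mark is an item. A choice has the same labellings as any live argument. In a concatenation, a mark that is not an item has distance more than $r_k+\rho_k$ from all joints. By Lemma 4.6, it has the same context as the corresponding mark in an argument. The claim follows by induction on $j$.

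By the inductive hypothesis, the item found has the same context in scope $i$ as in the scope of its own block in the chain. So the context has an entry, and hence a name. Distinct contexts have distinct entries. If $j\le i^-$, an entry is already found in the chain of $i^-$. So the names, and with them the labellings of level $k+1$, agree in the two scopes. ∎

The next lemma is where the halving rule pays off. Its bound does not grow with the level.

**Lemma 4.11 (Stability).** Fix a scope, a node and a level $k$.

1. A $k$-mark $x$ with $k<K$ changes its name $O(\log^2N)$ times.
2. Suppose that $x$ had the name $\nu$ in the previous round. If the entry of $\nu$ changes, then the context or the name of $x$ changes. If neither this entry nor the context of $x$ changes, then $x$ keeps its name.
3. On a fixed interval of length $O(r_k)$, the labelling $A_k$ and the contexts and names of the $k$-marks change in only $O(\log^3N)$ rounds.

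*Proof.* For a block $B$ of the chain, let $S_t(B)$ be the set of its $k$-items that have the same context as $x$ in round $t$. Once $x$ is a mark, Lemma 4.5 gives $S_{t+1}(B)\subseteq S_t(B)$.

(1) The earliest block with $S_t(B)\neq\emptyset$ can only move forward, so it changes $O(\log N)$ times. While it stays the same, the name changes only when $S_t(B)$ shrinks to at most half its size. This happens $O(\log N)$ times per block.

(2) The first claim holds because the entry of the name of $x$ always contains the context of $x$. For the second, the entry of $\nu$ still contains that context, and no earlier block can have acquired it, since the sets $S_t(B)$ only shrink.

(3) By Lemmas 4.4 and 4.5, only $O(h)$ positions within distance $\rho_k$ of the interval ever become $k$-marks. Each does so once. Afterwards its label changes $O(\log^2N)$ times, by (1) for level $k-1$ or, if $k=0$, by the bound on colour changes. Its name changes $O(\log^2N)$ times by (1). ∎

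### 4.4 Queries and Monitors

We fix a scope and two words in it, and assume access to the current certificates and entries. We treat prefixes. Suffixes are handled by aligning the words on the right, since Definition 4.3 commutes with translations and Lemmas 4.6 and 4.7 are symmetric.

The *$k$-view at $p$* consists of the labellings of level $k$ of both words on $[p-3r_k,p+3r_k]$.

**Lemma 4.12 (Descent).** Suppose that $e_{k+1}$ is known and $|e_{k+1}-p|\le r_{k+1}$. From the $(k+1)$-view at $p$ and the entries of the names in it, both labellings of level $k$ on $J=[p-5r_k,p+5r_k]$ can be computed with $\tilde O(1)$ operations.

*Proof.* The view has radius $6r_k$, so it contains all $(k+1)$-marks within distance $\rho_k$ of $J$.

Suppose that for one word we know $A_k$ on $2L$ consecutive positions of $J$; call these a *seed*. Lemma 4.7 lets us extend the seed in both directions to all of $J$. The contexts of the $O(h)$ marks in the view cover part of $J$, and we copy that part. On each remaining stretch we continue periodically from the last $2L$ known positions. These contain at most four marks. If they contain none, the period is $1$; otherwise it is found among the distances between them. A period remains valid while we extend by it, so one period serves the whole stretch. In total we produce $O(h)$ marks.

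One of the two words has a $(k+1)$-mark at $e_{k+1}$, and its context provides a seed for this word. By Corollary 4.8, the two labellings of level $k$ agree on the $2L$ positions preceding $e_{k+1}-\rho_k$. These positions lie in $J$, because $\rho_k+2L\le r_k$. They provide a seed for the other word. ∎

**Lemma 4.13.** A query takes $\tilde O(K)$ operations.

*Proof.* If the certificates are equal, so are the words. Otherwise the certificates give $e_K$ and the $K$-view at $e_K$. Given the $(k+1)$-view at $e_{k+1}$, apply Lemma 4.12 with $p=e_{k+1}$. Since $|e_k-e_{k+1}|\le r_k$, the result contains both $e_k$ and the $k$-view at $e_k$. After $K$ steps we know $e_0$ and the colours there. ∎

**Lemma 4.14.** Suppose that changes of certificates and entries are reported to subscribers. Then a monitor takes $\tilde O(K)$ operations in total, including the cost of these reports.

*Proof.* We must report when $e_0>c$ ceases to hold. The monitor keeps the $k$-view at $c$ for the *open* levels $k$, which form a top segment of $\{0,\dots,K\}$. Level $K$ is always open, and $e_K$ is known from the certificates. For every other open level we maintain the invariant $e_k\ge c-3r_k$. Under this invariant, the view either shows $e_k$ or shows that $e_k>c+3r_k$.

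If level $0$ is open, it decides whether $e_0>c$. At an open level $k>0$, we use Corollary 4.8 and distinguish three cases.

- If $e_k\le c-r_k$, then $e_0\le c$, and the monitor reports.
- If $e_k>c+r_k$, then $e_0>c$, and the lower levels stay closed.
- Otherwise, level $k-1$ is open, and Lemma 4.12 with $p=c$ yields its view. The invariant holds, since $e_{k-1}\ge e_k-r_{k-1}\ge c-3r_{k-1}$.

By Lemma 4.5, $e_k$ never increases. So an open level stays open until the monitor reports.

The monitor subscribes to the two certificates, and each open level $k>0$ subscribes to the entries of the names in its view. After each round, we process from the top down those levels whose view or subscribed entries have changed, and renew their subscriptions. Any other open level would make the same decision and compute the same lower view as before, so it can be skipped.

The views lie at the fixed position $c$. By Lemma 4.11(2) and (3), applied to the levels $k$ and $k-1$, level $k$ is processed $O(\log^3N)$ times. Each time costs $\tilde O(1)$ operations. ∎

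### 4.5 Maintaining the Certificates

For scope $i$ we store the tables $T_{i,k}$ and, for every node of $B_i$ and every level $k$, the following data:

- the labelling $A_k$ on the $k$-zone;
- the contexts and names of the $k$-items;
- the stamps of the defects within distance $r_{k+1}+hL$ of a joint, unless the node is a choice.

By Lemma 4.10, the data of earlier nodes can be read from the blocks of the chain. Each choice *designates* one live argument and keeps it until it dies.

The labelling on a zone can be computed from stored data with $\tilde O(1)$ operations. A choice copies it from the designated argument. At level $0$, a letter uses its colour, and a concatenation copies from its arguments.

Now consider a position in the $(k+1)$-zone of a letter or concatenation. Suppose that it lies within distance $r_{k+1}$ of a joint. Its label depends on the stamps within a further distance $hL$, and these are maintained from the names within a further distance $L$. All marks involved are items, because
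$$r_{k+1}+(h+1)L=3r_k-\rho_k.$$
Any other position of the zone lies outside the word or, by Lemma 4.6, has the same label as the corresponding position of an argument. That position lies in the argument's zone.

**Algorithm 4.15.** In each round, do the following for $i=1,\dots,M$.

- **(U1)** If node $i$ is a choice, group its live arguments by their certificates in scope $i-1$. If there are $g>1$ groups, find the one with the least word by $g-1$ queries in that scope, and let all other arguments die.
- **(U2)** Update the $0$-zones of the nodes in $B_i$, in increasing order.
- **(U3)** For $k=0,\dots,K-1$, update in turn the contexts of the $k$-items of $B_i$, the table $T_{i,k}$, the names and stamps of these items, and the $(k+1)$-zones of the nodes in $B_i$ in increasing order.

Then update the monitors. Certificates, queries and monitors are offered to the user in scope $M$.

After round $0$, a stored value is recomputed only if one of its inputs has changed. Pending recomputations wait in a priority queue, ordered as above. In particular, each item subscribes to the entry of its name. It looks up its name again, in the $O(\log N)$ tables of the chain, only if this entry or its own context changes.

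*Proof of Theorem 4.2.* Each step of Algorithm 4.15 reads only data that have already been updated in the current round. Skipping the other name lookups is justified by Lemma 4.11(2). So the stored data are those of Definitions 4.3 and 4.9. The claims on certificates follow from Corollary 4.8 and Lemma 4.11(1), and those on queries and monitors from Lemmas 4.13 and 4.14.

It remains to count the operations of Algorithm 4.15. There are $\tilde O(NK)$ zones and items over all blocks and levels. There are also $\tilde O(NK)$ dependencies between zones of nodes and zones of their arguments. By Lemma 4.11, each zone, context and name changes $\tilde O(1)$ times, and each item receives $\tilde O(1)$ reports. Every such event costs $\tilde O(1)$ operations per dependency. Updating a table costs $\tilde O(1)$ per item whose context is new or has changed, as explained in Section 2.2.

In (U1), after round $0$, all live arguments had equal certificates in the previous round. So the unchanged ones form one group, and only the changed ones need to be sorted. Each argument changes its certificate $\tilde O(1)$ times. Each query is charged to an argument that dies. When the designated argument dies, we recompute all $\tilde O(K)$ zones of the choice and charge this to that argument as well. Every argument dies at most once, so the total is $\tilde O(NK)$. ∎

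## 5 Complexity Analysis

**Theorem 5.1.** Given a normed system of size $N$ with norms at most $v$, the bisimilarity classes of its variables can be computed deterministically with $\tilde O(N\log v)$ operations.

To compare arbitrary processes $\alpha$ and $\beta$, one adds fresh variables whose only rules are $Z\xrightarrow{a}\alpha$ and $Z'\xrightarrow{a}\beta$.

We implement Algorithm 3.4 on the following word program. It has a letter for each variable $X$ and builds each nonempty right-hand side by concatenations. The node of $X$ is the choice among the nodes "letter $X$ followed by $\alpha$", for all reducing rules $X\xrightarrow{a}\alpha$. Reducing rules mention only variables of smaller norm, so the nodes can be ordered as Definition 4.1 requires.

In round $t$, the nodes of $X$ and $\alpha$ have the words $W_t(X)$ and $W_t(\alpha)$. Comparisons with the empty word are trivial and need no node. The program has size $O(N)$, and we may take $K=O(\log(Nv))$. By the halving rule, each variable changes its colour $O(\log N)$ times. So Theorem 4.2 applies.

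The least admissible cut of a rule may change in many rounds, so we cannot afford to maintain keys explicitly. We need only the following two lemmas.

**Lemma 5.2.** The current keys of two rules can be compared, with respect to a total order, with $\tilde O(K)$ operations.

*Proof.* A suffix query on $W_t(X)$ and $W_t(\alpha)$, followed by a binary search among the cuts, gives the least admissible cut of a rule. Order the keys $(a,p,q)$ by $a$, $|p|$ and $|q|$, and then lexicographically by $p$ and $q$. The last two comparisons are prefix queries. ∎

**Lemma 5.3.** Given two rules that currently have the same key, one can detect the first round in which their keys differ with $\tilde O(K)$ operations in total.

*Proof.* Let the rules be $X\xrightarrow{a}\alpha$ and $Y\xrightarrow{a}\beta$. Equality of keys implies $\|\alpha\|-\|X\|=\|\beta\|-\|Y\|$; call this number $d$, and note that $d\ge-1$. By Lemma 3.3, the keys are equal in round $t$ exactly if some cut $c\le\min(\|X\|,\|Y\|)$ satisfies both of the following conditions.

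- **(S)** $W_t(X)$ and $W_t(\alpha)$ have a common suffix of length $\|X\|-c$, and $W_t(Y)$ and $W_t(\beta)$ have one of length $\|Y\|-c$.
- **(P)** $W_t(X)$ and $W_t(Y)$ have a common prefix of length $c$, and $W_t(\alpha)$ and $W_t(\beta)$ have one of length $c+d$.

If (S) fails for $c$, it fails for all smaller cuts. If (P) fails for $c$, it fails for all larger ones. By (2), both failures are permanent.

We keep the range of cuts not yet excluded and watch its median with four monitors. When one of them reports, we exclude the median and the corresponding half of the range. We then watch the new median, starting in the same round. The keys differ as soon as the range is empty. In total we use $O(\log N)$ monitors. ∎

*Proof of Theorem 5.1.* Consider step (A1) first. By Lemma 3.3, the partition of the rules is refined from round to round, and we number its classes by the halving rule. Each class is stored as a sequence in a balanced tree that supports splitting, concatenation and size queries. Consecutive rules are joined by a *link*, which we watch by Lemma 5.3. In round $0$ we form the classes by sorting with Lemma 5.2.

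In a later round, we cut the sequences at the links that have failed. Within each resulting segment, all keys are still equal. For each affected class, we sort one representative of each segment by Lemma 5.2 and concatenate segments with equal keys, creating new links. Finally we renumber the rules outside a largest part.

Every failed link has an end outside the largest part, and this rule is renumbered. A rule has at most two links and is renumbered at most $\log_2m$ times. So at most $2m\log_2m$ links fail in the whole run. This also bounds the number of links created after round $0$ and, up to a factor of two, the number of representatives sorted. Hence (A1) takes $\tilde O(NK)$ operations in total.

For step (A2), each variable counts its rules in each rule class. In round $0$, we group the variables by the sets of classes with nonzero count. In a round $t\ge1$, variables of the same colour had equal sets in round $t-1$. So their new sets are equal exactly if they gain and lose the same class numbers. We obtain these differences from the renumbered rules and sort them. The cost is $\tilde O(1)$ per renumbered rule and per recoloured variable, which is $\tilde O(N)$ in total.

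When the algorithm stops, we group the variables by the certificates of their nodes. By Theorems 3.6 and 4.2, these groups are the bisimilarity classes. Since $K=O(\log(Nv))$, the total cost is $\tilde O(N\log v)$. ∎

**Corollary 5.4.** Bisimilarity of normed context-free processes is decidable with $\tilde O(N^2)$ operations, and with $\tilde O(N\log^2v)\subseteq\tilde O(N^3)$ bit operations. If $\log v$ is polylogarithmic in $N$, then $\tilde O(N)$ bit operations suffice.

*Proof.* We have $v\le2^N$, and each operation takes $\tilde O(\log v)$ bit operations. ∎

A *simple grammar* is a system, not necessarily normed, with at most one rule for each variable and action. The language of a process is the set of action sequences that lead to $\varepsilon$.

**Corollary 5.5.** Language equivalence of simple grammars is decidable with $\tilde O(N\log v)\subseteq\tilde O(N^2)$ operations. Here $v\ge2$ bounds the length of a shortest word in the language of each variable whose language is nonempty.

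*Proof.* Find the variables with empty language. If one of the two given processes contains such a variable, the answer is immediate. Otherwise delete these variables and all rules that mention them. The remaining system is normed and deterministic, so language equivalence is a bisimulation and therefore coincides with bisimilarity. Now apply Theorem 5.1. ∎

## 6 Conclusions and Further Work

We have extended partition refinement with the halving rule from finite systems to normed context-free processes. The overhead is the factor $\log v$, which is the number of scales in the words, together with polylogarithmic factors in $N$. The main tool is a dag of certificates that represents exponentially long words and remains almost unchanged while their letters are told apart. Theorem 4.2 does not refer to processes, so it is available for other refinement procedures on compressed words.

Several questions remain. We have not optimized the polylogarithmic factors, and we prove no lower bound for the dependence on $v$. The second factor $\log v$ in the bit complexity comes only from arithmetic on positions, and it may be avoidable. It would also be interesting to turn the certificates into succinct distinguishing formulae, as is possible for finite systems [WMS22]. This needs a logic that can describe exponentially long paths concisely.
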